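\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}

\title{Martin compactification of Cartan--Hadamard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{31C35, 53C21, 31C12, 35B09}

\begin{document}

\begin{abstract}
We determine the Martin compactification of every complete simply connected surface of non-positive curvature for the operator $\calL=\Delta-\lambda$, $\lambda>0$. It is the geometric compactification, and all of its boundary points are minimal. No other curvature assumption is made. Cao and He obtained this conclusion for one explicit surface and $\lambda=1$. We also show that a positive $\calL$-harmonic function $u$ is minimal exactly when $|\nabla u|\ge\sqrt\lambda\,u$, and we prove a uniqueness theorem for positive eigenfunctions under a growth condition along a single curve.
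\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we describe all positive solutions of $\Delta u=\lambda u$, $\lambda>0$, on a \emph{Cartan--Hadamard surface}, that is, a smooth complete simply connected surface $(M^2,g)$ with Gauss curvature $K_M\le0$.

By the theory of R. Martin \cite{Ma}, the positive solutions are integrals over an ideal boundary built from the Green's function. One would like to identify this boundary with the geometric boundary $S_\infty(M)$ of Eberlein and O'Neill \cite{EO}. For the Laplace operator in pinched negative curvature, this was done by M. Anderson and R. Schoen \cite{AS}. A. Ancona \cite{An1,An2} treated weakly coercive operators, among them $\Delta-\lambda$, first in pinched negative curvature and then on Gromov hyperbolic manifolds of bounded geometry. At the other extreme, the case of $\Delta-1$ on $\Real^n$ is in Caffarelli--Littman \cite{CL}, and M. Murata \cite{Mu} determined Martin boundaries for classes of equations whose variables separate.

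For the Laplace operator the pinching has been relaxed in several ways. Certain manifolds with flats are treated by W. Ballmann \cite{Ba}, and parts of the Martin boundary in non-positive curvature are identified in \cite{CFL,Ji2}. R. Ji \cite{Ji1} allows matched upper and lower radial curvature bounds. For surfaces, R. Neel \cite{Ne} proved that the two compactifications agree if, outside a compact set, either $-C\le K_M\le-(2+\eps)r^{-2}$ or $-Ce^{ar}\le K_M\le-1$ with $a<2$.

Our starting point is the work of H.-D. Cao and C. He \cite{CH}. Motivated by steady Ricci solitons, they studied $\Sigma^2=\Real\times(0,\infty)$ with the metric
\begin{equation}\label{eqn:Sigma}
P(y)(dx^2+dy^2),\qquad P(y)=\frac14+\frac{3}{4\sinh^2y}.
\end{equation}
This surface is asymptotically hyperbolic as $y\to0$ and asymptotically flat as $y\to\infty$, so it is not Gromov hyperbolic. From an explicit formula for the Green's function they found that its Martin compactification for $\Delta-1$ is nevertheless the geometric one \cite[Theorems 1.1 and 1.3]{CH}. Our main result is that this is true of every Cartan--Hadamard surface.

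\begin{thm}\label{thm:main}
Let $M$ be a Cartan--Hadamard surface, let $\lambda>0$, and let $G$ be the minimal Green's function of $\calL=\Delta-\lambda$. The identity of $M$ extends to a homeomorphism from the geometric compactification $\tilde M=M\cup S_\infty(M)$ onto the Martin compactification $\hat M$ of $\calL$, and every Martin boundary point is minimal.

In particular, for fixed $x_0\in M$ the limit
\[
K(x,\xi)=\lim_{y\to\xi}\frac{G(x,y)}{G(x_0,y)}
\]
exists for all $\xi\in S_\infty(M)$, and each positive $\calL$-harmonic function equals $\int K(\cdot,\xi)\,d\nu(\xi)$ for a unique finite Borel measure $\nu$ on $S_\infty(M)$.
\end{thm}

\begin{remark}
\begin{enumerate}[(a)]
\item The curvature may vanish on arbitrarily large sets and need not be bounded below. No symmetry is assumed.
\item The theorem is false for $\lambda=0$, even on $\Sigma^2$ \cite[Remark 1.5]{CH}. It does not contain the results on the Laplace operator quoted above.
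\item The theorem is false in dimension three. If it held on $\mathbb H^2\times\Real$, the kernel at an end of the $\Real$-factor would be invariant up to scalars under the simple group $\mathrm{PSL}_2(\Real)$. It would then depend only on the $\Real$-variable. Multiplying it by a non-constant harmonic function $\mathbb H^2\to(0,1)$ shows that it is not minimal.
\end{enumerate}
\end{remark}

The kernels are not explicit, but they can be recognized by a pointwise inequality. By a \emph{gradient line} we mean a forward trajectory of the gradient flow.

\begin{thm}\label{thm:minimal}
Let $M$ and $\calL$ be as in Theorem \ref{thm:main}. A positive $\calL$-harmonic function $u$ is minimal if and only if
\[
|\nabla u|\ge\sqrt\lambda\,u\quad\text{on }M.
\]
The gradient line of $K(\cdot,\xi)$ starting at any $x\in M$ converges to $\xi$, and each of its points $z$ lies within distance $31\lambda^{-1/4}\sqrt{d(x,z)}$ of the geodesic ray $[x,\xi)$.
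\end{thm}

Cao and He also proved a uniqueness theorem for positive eigenfunctions on $\Sigma^2$ \cite[Theorem 1.8]{CH}. It has the following counterpart on every Cartan--Hadamard surface, in which no boundary condition is needed.

\begin{thm}\label{thm:uniqueness}
Let $M$ and $\calL$ be as in Theorem \ref{thm:main}. Let $u=K(\cdot,\xi)$, let $c:[0,\infty)\to M$ be a gradient line of $u$, and let $W\ge0$ be $\calL$-harmonic. Then
\[
\liminf_{t\to\infty}\frac{W}{u}(c(t))=\inf_M\frac Wu.
\]
In particular, if $(W/u)(c(t))\ge(W/u)(c(0))$ for all large $t$, then $W$ is a constant multiple of $u$.
\end{thm}

In Corollary \ref{cor:Sigma} we deduce, without special functions, the uniqueness statement that Cao and He apply to Ricci solitons.

\smallskip

The proof of Theorem \ref{thm:main} has three steps; take $\lambda=1$. In Section \ref{sec:gradient} we show that $|\nabla G|\ge G$, so that $\log G$ is superharmonic. In Section \ref{sec:lines} we deduce that gradient lines stay in parabolic neighborhoods of geodesics. Hence a Martin kernel determines a point of $S_\infty(M)$. In Sections \ref{sec:asymptotic} and \ref{sec:Martin} we prove that this point determines the kernel. There we work in the metric $|\nabla\log u|^2g$, in which a uniform Harnack inequality holds whatever the curvature of $g$ may be. Theorem \ref{thm:uniqueness} is proved in Section \ref{sec:uniqueness}.

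Several of the tools are classical. Section \ref{sec:gradient} uses a $P$-function in the sense of Payne, see \cite{Sp}. The cross-cut arguments in Sections \ref{sec:lines} and \ref{sec:Martin} follow the length--area method of Ahlfors \cite{Ah}. Section \ref{sec:asymptotic} uses Moutard's transformation \cite{Mo} and Agmon's weighted estimate \cite{Ag}.

\section{Preliminaries}

In this section we fix notation and recall the standard facts that we need. Replacing $g$ by $\lambda g$, we assume from now on that $\calL=\Delta-1$. The letter $C$ denotes constants that may change from line to line.

\subsection{Green's function and Martin compactification}

Let $M$ be a complete non-compact surface. The minimal Green's function $G(x,y)=G_x(y)$ is the increasing limit of the Dirichlet Green's functions of an exhaustion. It is symmetric, and $\calL G_x=-\delta_x$. For smooth $F$, the maximum principle on the exhausting domains gives
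\begin{align}
&G_x\le CF\ \text{ off any neighborhood of }x, &&\text{if }F>0,\ \calL F\le0\text{ on }M\setminus\{x\};\label{eqn:G1}\\
&\int_MG_x(-\calL F)\,dA\le F(x), &&\text{if }F\ge0,\ \calL F\le0\text{ on }M.\label{eqn:G2}
\end{align}
If $F$ is smooth on $M$, and $\chi$ is Lipschitz, compactly supported and equal to $1$ near $x$, then Green's formula reads
\begin{equation}\label{eqn:G3}
F(x)+\int_M\chi G_x\,\calL F\,dA=\int_M\langle\nabla\chi,F\nabla G_x-G_x\nabla F\rangle\,dA.
\end{equation}

Put $K(x,y)=G(x,y)/G(x_0,y)$. A \emph{Martin kernel} is a locally uniform limit of $K(\cdot,y_n)$ along a divergent sequence $y_n$. The convergence is then in $C^\infty_{\rm loc}$. The Martin boundary is the set of Martin kernels. Adjoining it to $M$, with this notion of convergence, gives the compact metrizable space $\hat M$. A positive $\calL$-harmonic function $u$ is \emph{minimal} if its multiples are the only $\calL$-harmonic functions between $0$ and $u$. We use Martin's theorem in the following form, see \cite{Ma}, \cite[Theorem 1.10]{Mu} and \cite[Section 6]{Ta}.

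\begin{thm}\label{thm:Martin}
Every minimal function is a multiple of a Martin kernel. Every positive $\calL$-harmonic function is the integral of the Martin kernels against a unique finite Borel measure carried by the minimal ones.
\end{thm}

If $u>0$ is $\calL$-harmonic on an open set, we write $w=\log u$ and $q=|\nabla w|$. Then
\begin{equation}\label{eqn:w}
\Delta w=1-q^2.
\end{equation}

\begin{definition}
A positive $\calL$-harmonic function on $M$ is \emph{steep} if $q\ge1$ everywhere.
\end{definition}

Where $q\ge1$, we parametrize gradient lines as integral curves of $q^{-2}\nabla w$. Thus
\begin{equation}\label{eqn:speed}
w(c(t))=w(c(0))+t,\qquad|c'(t)|\le1.
\end{equation}

\subsection{Cartan--Hadamard surfaces}

Let $M$ be a Cartan--Hadamard surface. The distance to a geodesic segment is a convex function, and the nearest point projection onto a segment is $1$-Lipschitz. A sequence $y_n$ converges to $\xi\in S_\infty(M)$ if and only if the segments $[x,y_n]$ converge locally uniformly to the ray $[x,\xi)$. See \cite[Chapters II.2 and II.8]{BH}.

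Any complete geodesic is the axis $\{\rho=0\}$ of global \emph{Fermi coordinates} $(s,\rho)$, in which $g=J^2ds^2+d\rho^2$ with $J=1$ and $\pd_\rho J=0$ on the axis. The Jacobi equation gives $J\ge1$. Therefore $(s,\rho):M\to\Real^2$ is $1$-Lipschitz. The level sets of $s$ are complete geodesics, and $|\rho|$ is the distance to the axis.

\section{A gradient estimate for the minimal Green's function}\label{sec:gradient}

In this section we prove that Martin kernels are steep.

\begin{thm}\label{thm:gradient}
On a Cartan--Hadamard surface, $|\nabla G_y|\ge G_y$ on $M\setminus\{y\}$. Consequently every Martin kernel is steep.
\end{thm}

\begin{proof}
Let $D$ be a geodesic ball centered at $y$, and let $r=d(y,\cdot)$. For $t\in[0,1]$ let $u_t$ be the Dirichlet Green's function of $\Delta-t$ on $D$ with pole $y$. It suffices to prove $|\nabla u_1|\ge u_1$ and let $D$ exhaust $M$.

Let $\mathcal T$ be the set of those $t$ for which $u_t$ has no critical point in $\bar D\setminus\{y\}$. By Hopf's lemma there is never one on $\pd D$. Since $u_0=-\frac1{2\pi}\log|F|$ for a conformal map $F$ of $D$ onto the unit disk, $0\in\mathcal T$. We have $(\Delta-t)(u_t-u_0)=tu_0\in L^p(D)$ for all $p<\infty$, so $t\mapsto u_t-u_0$ is continuous into $C^1(\bar D)$. In particular $|\nabla u_t|\sim(2\pi r)^{-1}$ at $y$, uniformly in $t$, and $\mathcal T$ is open in $[0,1]$.

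\begin{claim}
If $t\in\mathcal T$, then $Q=|\nabla u_t|^2-tu_t^2$ is positive on $\bar D\setminus\{y\}$.
\end{claim}

Every unit vector field $e$ on a surface satisfies $\dv(\nabla_ee-(\dv e)e)=K_M$. For $e=\nabla u_t/|\nabla u_t|$ we have
\[
\nabla_ee-(\dv e)e=\nabla\log|\nabla u_t|-\frac{\Delta u_t}{|\nabla u_t|^2}\nabla u_t=\frac{\nabla Q}{2|\nabla u_t|^2}.
\]
Hence $\dv(|\nabla u_t|^{-2}\nabla Q)=2K_M\le0$. Since $Q>0$ on $\pd D$ and $Q\to+\infty$ at $y$, the claim follows from the minimum principle.

If $t_n\in\mathcal T$ and $t_n\to t>0$, the claim gives $|\nabla u_t|^2\ge tu_t^2>0$ on $D\setminus\{y\}$, so $t\in\mathcal T$. Thus $\mathcal T=[0,1]$, and the claim for $t=1$ finishes the proof.
\end{proof}

\section{Gradient lines and the geometric boundary}\label{sec:lines}

In this section $M$ is a Cartan--Hadamard surface. We show that a Martin kernel determines a point of $S_\infty(M)$.

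\begin{thm}\label{thm:parabola}
Suppose that $y_n\to\xi\in S_\infty(M)$ and $K(\cdot,y_n)\to u$. Let $c$ be the gradient line of $u$ starting at any point $x$. Then
\begin{equation}\label{eqn:parabola}
d(z,[x,\xi))\le31\sqrt{d(x,z)}\quad\text{for all }z\in c,
\end{equation}
and $c(t)\to\xi$ as $t\to\infty$.
\end{thm}

The main point is the following estimate for compact arcs.

\begin{lemma}\label{lem:chord}
Let $c$ be a compact arc of a gradient line of $G_y$, with ends $x$ and $x'$. Then $c$ lies within distance $2\pi+\sqrt{\pi d(x,x')}$ of $[x,x']$.
\end{lemma}

\begin{proof}
Let $z\in c$ be at maximal distance $H$ from $[x,x']$. We may assume $H>0$. Let $z'$ be the projection of $z$ onto $[x,x']$. Take Fermi coordinates whose axis passes through $z'$ and $z$, with $s(z')=0$ and $s(z)=H$. The parts of $[x,x']$ issuing from $z'$ make angles at least $\pi/2$ with $[z',z]$, so $[x,x']\subset\{s\le0\}$.

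Let $c_0$ be the closure of the component of $c\cap\{s>0\}$ containing $z$. Together with a segment of the geodesic $\{s=0\}$ it bounds a Jordan domain $\Omega$. Its diameter $\delta$ is at most $d(x,x')+2H$. With $w=\log G_y$ and $q=|\nabla w|\ge1$, put
\[
\Lambda(a)=\int_{\Omega\cap\{s>a\}}(q^2-1)\,dA\ge0.
\]
Near the pole, $q=O(1/(r|\log r|))$. So $q^2$ is integrable there, and the flux of $\nabla w$ through small circles about $y$ tends to zero. The pole may therefore be ignored in the divergence theorem.

Let $a\in(0,H/2)$ be a regular value of $s|_{c_0}$ with $a\ne s(y)$. Then $\Omega\cap\{s=a\}$ consists of finitely many segments $I_i$ of one geodesic, with ends on $c_0$. Their lengths $l_i$ satisfy $\sum l_i\le\delta$. Since $\nabla w$ is tangent to $c_0$, equation (\ref{eqn:w}) gives
\[
\Lambda(a)=\sum_i\Lambda_i,\qquad\Lambda_i=\int_{I_i}\Big\langle\nabla w,\frac{\nabla s}{|\nabla s|}\Big\rangle.
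\]

Let $T_i\ge0$ be the difference of the values of $w$ at the ends of $I_i$. By (\ref{eqn:speed}), $T_i$ is at least the length of the subarc of $c_0$ between these ends. In particular $T_i\ge l_i$. Each component of $c_0\setminus\{z\}$ crosses $\{s=a\}$ an odd number of times, and each crossing is an end of exactly one $I_i$. So for some $i$ the subarc contains $z$. The Fermi coordinates with axis $\{s=a\}$ send it to a plane curve, of no greater length, which joins two points of the axis at distance $l_i$ and reaches height $H-a$. For this $i$,
\[
T_i^2\ge l_i^2+4(H-a)^2\ge l_i^2+H^2.
\]

The coarea formula, $|\nabla s|\le1$ and the Cauchy--Schwarz inequality now give, for almost every $a\in(0,H/2)$,
\[
-\Lambda'(a)\ge\sum_i\int_{I_i}(q^2-1)\ge\sum_i\frac{\Lambda_i^2+T_i^2-l_i^2}{l_i}\ge\frac{\Lambda(a)^2+H^2}{\delta}.
\]
Thus $\arctan(\Lambda/H)$, which takes values in $[0,\pi/2)$, decreases by at least $H^2/(2\delta)$ on $(0,H/2)$. Hence $H^2\le\pi\delta\le\pi d(x,x')+2\pi H$, and the lemma follows.
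\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parabola}]
Since $\calL e^{-d(y,\cdot)}\le0$ off $y$, (\ref{eqn:G1}) shows that $G_y$ tends to zero at infinity. So the gradient line of $G_y$ from $x\neq y$ is defined for all $t\ge0$ and converges to $y$. By continuity, Lemma \ref{lem:chord} also holds with $x'=y$.

\begin{claim}
Every point $z$ of this line satisfies $d(z,[x,y])\le31\sqrt r$, where $r=d(x,z)$.
\end{claim}

We may assume $r\ge1$. Choose successive points $z_0=z,z_1,\dots,z_n$ on the line with $d(x,z_k)=2^kr$, where $n\geq 0$ is the least integer with $d(x,y)\le2^{n+1}r$. Put $z_{n+1}=y$. Lemma \ref{lem:chord} gives $d(z_k,[x,z_{k+1}])\le9\cdot2^{k/2}\sqrt r$. By convexity, a point of $[x,z_k]$ at distance at most $r$ from $x$ lies within $9\cdot2^{-k/2}\sqrt r$ of its projection onto $[x,z_{k+1}]$. This projection is again at distance at most $r$ from $x$. Projecting $z$ successively and summing over $k$ proves the claim.

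The gradient lines of $K(\cdot,y_n)$ from $x$ converge locally uniformly to $c$, so the claim implies (\ref{eqn:parabola}). Since $u(c(t))\to\infty$, the curve $c$ leaves every compact set, and (\ref{eqn:parabola}) forces $c(t)\to\xi$.
\end{proof}

\section{Asymptotic behavior of the Green's function}\label{sec:asymptotic}

In this section we compare the Green's function with a steep function, see Theorems \ref{thm:Cauchy} and \ref{thm:decay}. Here $M$ is any complete simply connected surface that carries a steep function $u$. \emph{No curvature assumption is made}; this will matter in Section \ref{sec:uniqueness}. We fix $o\in M$, normalize $u(o)=1$, and put
\[
m=uG_o.
\]
Constants may depend on $M$, $u$ and $o$.

\subsection{The conformal metric of a steep function}

The metric $g_u=q^2g\ge g$ is complete. We mark its distance, norm, area element and Laplacian by the subscript $u$. In this section, balls $B(z,r)$ and lengths refer to $g_u$. Recall that $|\nabla F|^2dA$ and the Hodge star on $1$-forms are the same for $g$ and $g_u$.

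The $g_u$-gradient of $w$ has unit length, so its flow identifies $M$ with $\Real\times\{w=0\}$. Hence $\{w=0\}$ is a properly embedded line. If $\beta\in\Real$ is its arclength from $o$, we obtain global coordinates $(w,\beta)$ with
\begin{equation}\label{eqn:j}
g_u=dw^2+j^2d\beta^2,\qquad j(0,\cdot)=1,\qquad\pd_w\log j=\Delta_uw=q^{-2}-1\in[-1,0].
\end{equation}
The gradient line from $o$ is $c(t)=(t,0)$, $t\ge0$. Put $\ell=d_u(o,\cdot)\ge|w|$ and $\sigma(w,\beta)=\int_0^\beta j(w,b)\,db$, so that $dA_u=dw\,d\sigma$.

\begin{lemma}\label{lem:geometry}
At every point $z=(w,\beta)$,
\[
|\sigma|\le\ell e^{(\ell-w)/2}\qquad\text{and}\qquad d_u(z,(w,0))\le\ell-w+\sqrt{\ell^2-w^2}.
\]
\end{lemma}

\begin{proof}
A shortest path from $o$ to $z$ does not rise above the level $w_1=(\ell+w)/2$. Below this level $g_u$ dominates the flat metric $dw^2+j(w_1,\beta)^2d\beta^2$. Hence $w^2+\sigma(w_1,\beta)^2\le\ell^2$. The first inequality follows since $j(w,\cdot)\le e^{w_1-w}j(w_1,\cdot)$. For the second, go from $z$ through $(w_1,\beta)$ and $(w_1,0)$ to $(w,0)$ along coordinate lines.
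\end{proof}

Given $z$, replace $\beta$ by arclength on the level curve through $z$. By (\ref{eqn:j}), in the new coordinates $e^{-5}\le j\le e^5$ on the strip $|w-w(z)|<5$, which contains $B(z,5)$. On this strip $u/u(z)$ lies between the same bounds, and $\calL f=0$ reads $\Delta_uf=q^{-2}f$. The estimates for uniformly elliptic equations in divergence form with bounded coefficients \cite[Chapter 8]{GT} therefore give the following, with constants independent of $z$.

\begin{enumerate}
\item[(E1)] Balls of radius between $1/2$ and $4$ have $g_u$-area between $C^{-1}$ and $C$. If $f>0$ is $\calL$-harmonic on $B(z,3)$, then
\[
\sup_{B(z,2)}f\le C\inf_{B(z,2)}f,\qquad\int_{B(z,2)}|\nabla\log f|^2dA\le C.
\]
\item[(E2)] Suppose that $\dv(u^2\nabla F)=0$ or $\dv(u^{-2}\nabla F)=0$ on $B(z,3)$. If $\gamma$ is a path of length at most $1$ starting at $z$, then
\[
\Big|\int_\gamma dF\Big|^2\le C\int_{B(z,2)}|\nabla F|^2dA\le C'\int_{B(z,3)}F^2dA_u.
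\]
The first inequality comes from a chain of small coordinate disks along $\gamma$, so it only requires $dF$ to be single-valued.
\end{enumerate}

\begin{lemma}\label{lem:strip}
For all $a\in\Real$,
\begin{equation}\label{eqn:strip}
\int_{\{a\le w\le a+1\}}m\,dA_u\le C.
\end{equation}
Off any neighborhood of $o$ we have $G_o\le Ce^{-|w|}$, and $G_o$ tends to zero at infinity.
\end{lemma}

\begin{proof}
Let $\theta=\theta(w)=(1+e^{w-a})^{-1}$. By (\ref{eqn:w}) and $\theta'<0$,
\[
\calL(u\theta)=u\big(q^2\theta''+(1+q^2)\theta'\big)\le uq^2(\theta''+\theta')=-2uq^2\theta^2(1-\theta).
\]
So (\ref{eqn:G2}) gives (\ref{eqn:strip}). By (E1), $m(z)\le C\int_{B(z,1)}m\,dA_u$ when $\ell(z)>3$. Hence $m$ is bounded away from $o$, and it tends to zero at infinity within each strip $\{|w|\le a\}$. Since also $G_o\le Cu$ away from $o$ by (\ref{eqn:G1}), the remaining assertions follow.
\end{proof}

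By (\ref{eqn:strip}), the compactly supported functions $\chi_T=\min\{1,(2-\ell/T)^+\}$, $T\ge1$, satisfy
\begin{equation}\label{eqn:cutoff}
\int_Mm|\nabla\chi_T|^2dA\le\frac1{T^2}\int_{\{|w|\le2T\}}m\,dA_u\le\frac CT.
\end{equation}

\subsection{Conjugate functions}

The function $V$ below is the Moutard transform of $f$. Steepness is what makes the potential in its equation at least $q^2$.

\begin{lemma}\label{lem:Moutard}
Let $f$ be $\calL$-harmonic on $M\setminus\{o\}$, with $|f|\le CG_o$ outside a compact set. Then the closed form $\alpha=u^2*d(f/u)$ has a primitive $\Psi$ on $M\setminus c$ such that $V=\Psi/u$ satisfies
\begin{equation}\label{eqn:V}
\Delta V=(2q^2-1)V,
\end{equation}
tends to zero at infinity, and obeys $|V|\le C(1+|w|)e^{-|w|}$ outside a compact subset of $M$.
\end{lemma}

\begin{proof}
The form $\alpha$ is closed because $\dv(u^2\nabla(f/u))=0$, and $M\setminus c$ is a slit plane. Any primitive satisfies $\dv(u^{-2}\nabla\Psi)=0$. Since $u\Delta(u^{-1})=2q^2-1$, this is (\ref{eqn:V}).

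Apply (E2) to $\Psi$ and to $f/u$, and (E1) to $G_o$. We find a square $S=\{|w|<R,\ |\beta|<R\}$ such that
\begin{equation}\label{eqn:alpha}
\Big|\int_\gamma\alpha\Big|\le Cm(z)\le C\min\{1,e^{2w(z)}\}
\end{equation}
for every path $\gamma$ of length at most $1$ starting at a point $z\notin S$. So $\lim_{t\to-\infty}\Psi(t,\beta)$ exists. For $t\le-R$ the level arc from $(t,\beta)$ to $(t,\beta')$ has length at most $e^{-t}|\beta-\beta'|$. Hence
\[
|\Psi(t,\beta)-\Psi(t,\beta')|\le Ce^{2t}(1+e^{-t}|\beta-\beta'|),
\]
and the limit does not depend on $\beta$. We normalize it to be zero.

If $w\le-R$ or $|\beta|\ge R$, summing (\ref{eqn:alpha}) along $(-\infty,w]\times\{\beta\}$ gives
\begin{equation}\label{eqn:Vsum}
|V(w,\beta)|\le C\sum_{n\ge0}e^{-n}G_o(w-n,\beta)\le C(1+|w|)e^{-|w|}.
\end{equation}
Any other point outside $S\cup c$ has $w\ge R$. It is joined to $(w,R)$ or $(w,-R)$ by a level arc of length at most $R$ that avoids $S\cup c$, and $\Psi$ changes by at most $C$ along this arc. This proves the bound on $V$. Finally, if $w$ stays bounded and $|\beta|\to\infty$, the sum in (\ref{eqn:Vsum}) tends to zero by Lemma \ref{lem:strip} and dominated convergence.
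\end{proof}

\begin{thm}\label{thm:Cauchy}
There is a constant $C$ with the following property. If $v$ is $\calL$-harmonic on $M$, $h=v/u$, and $\chi$ is a compactly supported Lipschitz function equal to $1$ on $B(o,1)$, then
\[
|\nabla h(o)|\le C\int_Mm\,|\nabla\chi|\,|\nabla h|\,dA.
\]
\end{thm}

\begin{proof}
Let $e\in T_oM$ be a unit vector. Let $f$ be the derivative of $x\mapsto G_x/u(x)$ at $o$ in the direction $e$. It is $\calL$-harmonic on $M\setminus\{o\}$. The gradient and Harnack estimates for $G(\cdot,z)$ near $o$ give $|f|\le CG_o$ outside $B(o,1)$. Let $\alpha$, $\Psi$ and $V$ be as in Lemma \ref{lem:Moutard}.

Take $F=v$ in (\ref{eqn:G3}), divide by $u(x)$ and differentiate at $x=o$. Since $v\nabla f-f\nabla v=hu^2\nabla(f/u)-fu\nabla h$, we get
\begin{equation}\label{eqn:dh}
\pd_eh(o)=\int_Mh\,d\chi\wedge\alpha-\int_Mfu\,\langle\nabla\chi,\nabla h\rangle\,dA.
\end{equation}
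The case $h=1$ shows that $\alpha$ has period zero around $o$. So $\Psi$ and $V$ extend smoothly to $M\setminus\{o\}$.

Choose $C$ with $|V|\le CG_o$ on $\pd B(o,1)$. The functions $\pm V-CG_o$ tend to zero at infinity. They have no positive maximum outside $B(o,1)$, because at such a point (\ref{eqn:V}) would give $\Delta(\pm V-CG_o)\ge\pm V-CG_o>0$. Hence $|\Psi|\le Cm$ outside $B(o,1)$. By Stokes' theorem the first integral in (\ref{eqn:dh}) equals $\int\Psi\,dh\wedge d\chi$, and the theorem follows.
\end{proof}

\subsection{Exponential decay}

\begin{thm}\label{thm:decay}
For every $\kappa\in(0,1)$ we have $G_o\le C_\kappa e^{-\kappa\ell}$ outside $B(o,1)$. Moreover, for every $\eps\in(0,1)$,
\begin{equation}\label{eqn:offaxis}
\int_{\{w\le(1-\eps)\ell\}}m\,dA_u<\infty.
\end{equation}
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:Moutard} to $f=G_o$. Let $N_r=\{d_u(\cdot,c)\le r\}$, and note that $\ell\le w+2r$ on $N_r$.

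\begin{claim}
The integral $\int_{M\setminus N_2}e^{2\kappa\ell}V^2dA_u$ is finite.
\end{claim}

Let $\varphi=e^{\kappa\ell}\min\{1,(d_u(\cdot,c)-1)^+\}$ and, for $\tau>0$, let $V_\tau=\operatorname{sgn}(V)(|V|-\tau)^+$. Then $\varphi^2V_\tau$ has compact support in $M\setminus c$. We test (\ref{eqn:V}) against it. Using $2q^2-1\ge q^2$ and
\[
\langle\nabla V,\nabla(\varphi^2V_\tau)\rangle=|\nabla(\varphi V_\tau)|^2-V_\tau^2|\nabla\varphi|^2,
\]
we obtain $\int\varphi^2V_\tau^2dA_u\le\int|d\varphi|_u^2V_\tau^2dA_u$. Outside $N_2$ we have $|d\varphi|_u\le\kappa\varphi$. Therefore
\[
(1-\kappa^2)\int_{M\setminus N_2}e^{2\kappa\ell}V_\tau^2\,dA_u\le C\int_{N_2\setminus N_1}e^{2\kappa\ell}V^2dA_u.
\]
The right side is finite, since $|V|\le C(1+\ell)e^{-\ell}$ on $N_2\setminus N_1$ and the $g_u$-area of $N_2\cap\{\ell\le T\}$ is $O(T)$. Letting $\tau\to0$ proves the claim.

Put $F=G_o/u$ and $E=w+\kappa\ell$. We must show that $F\le C_\kappa e^{-E}$ outside $B(o,1)$. On $N_5\setminus B(o,1)$ this follows from Lemma \ref{lem:strip}. For $z=(w,\beta)\notin N_5$ let $z_n=(w+n,\beta)$. Since $|\nabla F|=u^{-2}|\nabla\Psi|$, (E2) and the claim give
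\[
|F(z_1)-F(z)|\le\frac{C}{u(z)}\Big(\int_{B(z,3)}V^2dA_u\Big)^{1/2}\le C_\kappa e^{-E(z)}.
\]
Also $E(z_n)\ge E(z)+(1-\kappa)n$. We sum these increments up to the first $n$ with $z_n\in N_5$. This point lies outside $B(o,1)$, so the bound on $F$ is already known there. If there is no such $n$, we sum over all $n$ and use $F(z_n)\to0$. In both cases $F(z)\le C_\kappa e^{-E(z)}$.

To prove (\ref{eqn:offaxis}), take $\kappa=1-\eps/4$. For integers $n\ge1$ and $k\ge0$, consider the set $\{n\le\ell<n+1,\ k\le\ell-w<k+1\}$. On it $m\le C_\eps e^{\eps n/4-k}$. By Lemma \ref{lem:geometry} its $g_u$-area is at most $Cne^{k/2}$. It meets $\{w\le(1-\eps)\ell\}$ only if $k\ge\eps n-1$, and the sum of $ne^{\eps n/4-k/2}$ over such pairs converges. Finally, $m$ is integrable on $B(o,1)$.
\end{proof}

\section{Martin kernels and the Martin boundary}\label{sec:Martin}

In this section we show that steep functions are minimal and that the logarithms of two of them separate linearly along their gradient lines. We then prove Theorems \ref{thm:main} and \ref{thm:minimal}. We keep the notation of Section \ref{sec:asymptotic}.

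\begin{proposition}\label{prop:minimal}
On a complete simply connected surface, every steep function is minimal.
\end{proposition}

\begin{proof}
Let $u$ be steep, let $0\le v\le u$ be $\calL$-harmonic, and put $h=v/u$. Fix any point $o$. Since $\calL(u(1-h^2))=-2u|\nabla h|^2$, (\ref{eqn:G2}) gives $\int m|\nabla h|^2dA<\infty$. By Theorem \ref{thm:Cauchy}, the Cauchy--Schwarz inequality and (\ref{eqn:cutoff}), $|\nabla h(o)|^2\le C/T$ for all $T\ge1$. So $\nabla h(o)=0$, and $h$ is constant.
\end{proof}

\begin{proposition}\label{prop:separation}
Let $u$ and $v$ be steep functions on a complete simply connected surface, with $u(o)=v(o)=1$. Let $\phi=\log(u/v)$, and let $c$ be the gradient line of $u$ from $o$. If $\nabla\phi(o)\ne0$, then
\[
\liminf_{T\to\infty}\frac{\phi(c(T))}{T}>0.
\]
\end{proposition}

\begin{proof}
The objects $m$, $\ell$ and $\chi_T$ are those of $u$. Apply Theorem \ref{thm:Cauchy} with the roles of $u$ and $v$ exchanged. As $vG_o|\nabla(u/v)|=m|\nabla\phi|$, it gives, for large $T$,
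\[
|\nabla\phi(o)|^2\le C\Big(\int_Mm|\nabla\chi_T||\nabla\phi|\,dA\Big)^2\le\frac CT\int_{\{\ell\le2T\}}m|\nabla\phi|^2dA.
\]
So there is $b>0$ such that
\begin{equation}\label{eqn:energy}
\int_{\{\ell\le T\}}m|\nabla\phi|^2dA\ge bT\quad\text{for all large }T.
\end{equation}

Fix $\eps\in(0,1)$, take $T\ge5/\eps$, and put $\phi_T=\phi(c(T))$. Let $\chi$ be $1$ for $\ell\le T$, $0$ for $\ell\ge(1+\eps)T$, and affine in $\ell$ in between. By (\ref{eqn:w}), $\calL(u\phi)=u|\nabla\phi|^2$. Hence (\ref{eqn:G3}) with $F=u(\phi-\phi_T)$ reads
\begin{equation}\label{eqn:entropy}
\int_M\chi m|\nabla\phi|^2dA-\phi_T=\int_Mm\Big\langle\nabla\chi,(\phi-\phi_T)\nabla\log\frac{G_o}u-\nabla\phi\Big\rangle dA.
\end{equation}

\begin{claim}
The right side of (\ref{eqn:entropy}) is at most $C\sqrt\eps\,T+C_\eps$, where $C$ is independent of $\eps$ and $T$, and $C_\eps$ is independent of $T$.
\end{claim}

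By (E1), $|\phi-\phi_T|\le C(1+d_u(\cdot,c(T)))$. Cover $\{T\le\ell\le(1+\eps)T\}$ by the unit $g_u$-balls centered at a maximal $1$-separated subset. The concentric balls of radius $1/2$ are disjoint. On each unit ball, (E1) shows that $m$ is comparable to its value at the center, and that $|d\log(G_o/u)|_u$ and $|d\phi|_u$ have bounded integrals against $dA_u$. So the right side of (\ref{eqn:entropy}) is at most
\[
\frac C{\eps T}\int_{\mathcal A}m\,\big(1+d_u(\cdot,c(T))\big)\,dA_u,\qquad\mathcal A=\{T-1\le\ell\le(1+\eps)T+1\}.
\]
On $\mathcal A$ we have $d_u(\cdot,c(T))\le4T$. By (\ref{eqn:offaxis}), the part where $w\le(1-\eps)\ell$ therefore contributes at most $C_\eps$. On the rest of $\mathcal A$ we have $|w-T|\le2\eps T$, and Lemma \ref{lem:geometry} gives $1+d_u(\cdot,c(T))\le C\sqrt\eps\,T$. By (\ref{eqn:strip}) the integral of $m$ over this part is at most $C\eps T$. This proves the claim.

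From (\ref{eqn:energy}) and the claim, $\liminf\phi_T/T\ge b-C\sqrt\eps$. Now let $\eps\to0$.
\end{proof}

\begin{thm}\label{thm:onekernel}
Let $M$ be a Cartan--Hadamard surface and $\xi\in S_\infty(M)$. Let $u$ and $v$ be steep functions all of whose gradient lines satisfy (\ref{eqn:parabola}). Then $u/v$ is constant.
\end{thm}

\begin{proof}
Suppose not. Choose a point $o$ at which $\phi=\log(u/v)$ has non-zero gradient, and normalize $u(o)=v(o)=1$. Let $c_u$ and $c_v$ be the gradient lines from $o$, and write $q_u=|\nabla\log u|$, $q_v=|\nabla\log v|$. By Proposition \ref{prop:separation}, applied twice, there is $b>0$ with
\begin{equation}\label{eqn:apart}
\phi(c_u(t))\ge bt\quad\text{and}\quad\phi(c_v(t))\le-bt\quad\text{for all large }t.
\end{equation}

Take Fermi coordinates in which $[o,\xi)=\{s\ge0,\ \rho=0\}$. By (\ref{eqn:parabola}), both curves lie in a region
\[
\Pi=\{s\ge-C,\ |\rho|\le C\sqrt{1+|s|}\},
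\]
and $s\to\infty$ along them. By (\ref{eqn:apart}) their intersection is compact. Let $p$ be its last point along $c_u$. The tails of $c_u$ and $c_v$ starting at $p$ form a properly embedded line. Since $M\setminus\Pi$ is connected, one side $\Omega$ of this line lies in $\Pi$.

Let $a>s(p)$ be a regular value of $s$ on both tails. These values form an open set of full measure in $(s(p),\infty)$. The set $\Omega\cap\{s=a\}$ is a finite union of geodesic segments. Each tail crosses $\{s=a\}$ an odd number of times, so at least one of these segments joins the two tails. Such a segment cuts off from $\Omega$ a bounded domain with $p$ on its boundary, and disjoint segments cut off nested domains. Let $\Omega_a$ be the smallest of these domains at the level $a$. Let $I_a$ be its segment, with ends $c_u(t_u)$ and $c_v(t_v)$.

For $a<a'$, the same parity argument inside $\Omega_{a'}$ shows that $\Omega_a\subset\Omega_{a'}$. Near a regular value, $I_a$ depends smoothly on $a$. Therefore
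\[
\Lambda(a)=\int_{\Omega_a}(q_u^2+q_v^2-2)\,dA
\]
is non-negative and non-decreasing, and $|\nabla s|\le1$ gives
\begin{equation}\label{eqn:Lambdaprime}
\Lambda'(a)\ge\int_{I_a}(q_u^2+q_v^2-2).
\end{equation}
Integrals over $I_a$, and its length $|I_a|$, are taken in the metric $g$. Put $Y=\int_{I_a}(q_u+q_v)$. By (\ref{eqn:speed}), $t_u,t_v\ge a$. So for large $a$, (\ref{eqn:apart}) yields
\begin{equation}\label{eqn:Y}
Y\ge\phi(c_u(t_u))-\phi(c_v(t_v))\ge b(t_u+t_v)\ge2ba.
\end{equation}

\begin{claim}
For large $a$ we have $1+\Lambda(a)\le CY$.
\end{claim}

Let $\eta=\min\{1,d_v(\cdot,c_v[0,t_v])\}$ and $U=\{\eta<1\}$, so that $|\nabla\eta|\le q_v$. Multiply $q_u^2-1=-\Delta\log u$ by $\eta$ and integrate by parts over $\Omega_a$. There is no boundary term on $c_u$, where $\nabla u$ is tangential, or on $c_v$, where $\eta=0$. Hence
\[
\int_{\Omega_a}(q_u^2-1)\,dA\le\int_{I_a}q_u+\int_U(q_uq_v+q_u^2)\,dA.
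\]
The set $U$ is covered by at most $t_v+2$ balls of radius $2$ in the metric $g_v$. By (E1) for $g_v$, the integral of $(q_u^2+q_v^2)\,dA$ over each ball is at most $C$. Exchanging $u$ and $v$ and adding, we get $\Lambda(a)\le Y+C(1+t_u+t_v)$. The claim now follows from (\ref{eqn:Y}).

For large $a$ we have $|I_a|\le C\sqrt a$. By the Cauchy--Schwarz inequality and (\ref{eqn:Lambdaprime}),
\[
Y^2\le2|I_a|\big(\Lambda'(a)+2|I_a|\big)\le C\sqrt a\,\Lambda'(a)+Ca.
\]
By (\ref{eqn:Y}), the term $Ca$ can be absorbed into the left side. With the claim we obtain
\[
\frac{\Lambda'(a)}{(1+\Lambda(a))^2}\ge\frac1{C\sqrt a}
\]
for almost every large $a$. Since $\Lambda$ is monotone, the integral of the left side is at most $1$. The integral of the right side diverges, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:minimal}]
By Theorem \ref{thm:gradient} and Proposition \ref{prop:minimal}, every Martin kernel is steep and minimal. Let $\xi\in S_\infty(M)$. By Theorems \ref{thm:parabola} and \ref{thm:onekernel}, all cluster points of $K(\cdot,y)$ as $y\to\xi$ are proportional. They equal $1$ at $x_0$, so they coincide. Thus the limit $K(\cdot,\xi)$ exists.

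Extend the identity of $M$ to $\iota:\tilde M\to\hat M$ by $\iota(\xi)=K(\cdot,\xi)$. It is continuous along sequences in $M$. If $\xi_n\to\xi$ in $S_\infty(M)$, fix metrics on $\tilde M$ and $\hat M$, and choose $y_n\in M$ within $1/n$ of $\xi_n$ in $\tilde M$ and within $1/n$ of $\iota(\xi_n)$ in $\hat M$. Then $y_n\to\xi$, so $\iota(\xi_n)\to\iota(\xi)$. Hence $\iota$ is continuous.

The image of $\iota$ is compact and contains $M$, so $\iota$ is onto. It is injective, because $\xi$ is the limit of the gradient lines of $K(\cdot,\xi)$. So $\iota$ is a homeomorphism, and Theorem \ref{thm:Martin} gives the integral representation. This proves Theorem \ref{thm:main}.

A minimal function is a multiple of a Martin kernel, and hence is steep. The converse is Proposition \ref{prop:minimal}. The remaining assertion of Theorem \ref{thm:minimal} is Theorem \ref{thm:parabola} for the metric $\lambda g$.
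\end{proof}

\section{Proof of Theorem \ref{thm:uniqueness}}\label{sec:uniqueness}

We first recall two standard consequences of minimality. Let $u$ be minimal, and let $f$ be a continuous subsolution of $\calL$ with $0\le f\le u$. The solutions of the Dirichlet problems with data $f$ on an exhaustion increase to an $\calL$-harmonic function. It lies above $f$ and below every continuous supersolution $F\ge f$. By minimality it equals $(\sup f/u)\,u$. Thus
\begin{equation}\label{eqn:majorant}
F\ge\Big(\sup_M\frac fu\Big)u\quad\text{for every continuous supersolution }F\ge f.
\end{equation}
It follows that there are no two non-zero such subsolutions $f_+,f_-$ with $f_+f_-=0$. Indeed, after normalizing $\sup f_\pm/u=1$, we could apply (\ref{eqn:majorant}) to $f=f_+$ and $F=u-f_-$ and get $f_-=0$.

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
The proof rests on the following statement.

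\begin{claim}
If $W\ge u$ on a gradient line $c$ of $u$, then $W\ge u$ on $M$.
\end{claim}

Let $o=c(0)$, divide $u$ and $W$ by $u(o)$, and use the coordinates (\ref{eqn:j}). The function $f=(u-W-1)^+$ is a subsolution with $0\le f\le u$. It vanishes on the whole line $\{\beta=0\}$, since $u\le1$ for $w\le0$. Suppose that $f\not\equiv0$, say on $\{\beta>0\}$.

Choose a smooth function $\vartheta$ on $\Real$ with $|\vartheta'|\le1$ and $\vartheta(\beta)=|\beta|-1$ for $|\beta|\ge1$. Let $\Theta(w,\beta)=(w,\vartheta(\beta))$, and give $M'=\Real^2$ the smooth metric
\[
g'=(q\circ\Theta)^{-2}\big(dw^2+(j\circ\Theta)^2d\beta^2\big).
\]
The map $\Theta:M'\to M$ is proper and $1$-Lipschitz, so $g'$ is complete. On $M'$ we have $|\nabla w|=q\circ\Theta\ge1$ and, by (\ref{eqn:j}), $\Delta w=1-(q\circ\Theta)^2$. Thus $e^w$ is steep on $M'$, and it is minimal by Proposition \ref{prop:minimal}.

Each half-plane $\{\pm\beta>1\}\subset M'$ is mapped by $\Theta$ isometrically onto $\{\beta>0\}\subset M$. Let $f_\pm$ be $f\circ\Theta$ on this half-plane and zero elsewhere. These are non-zero continuous subsolutions between $0$ and $e^w$ with $f_+f_-=0$, which is impossible. So $f=0$, that is, $(u-W)^+\le1$. The constant $1$ is a supersolution and $u$ is unbounded. Hence (\ref{eqn:majorant}) forces $(u-W)^+=0$, and the claim is proved.

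Applying the claim to multiples of $W$ and to tails of $c$, we get
\[
\inf_{t\ge T}\frac Wu(c(t))=\inf_M\frac Wu\quad\text{for every }T\ge0.
\]
This is the first assertion. Under the hypothesis of the second, $W/u$ attains its infimum at $c(0)$, so it is constant by the strong maximum principle.
\end{proof}

We end by returning to the surface (\ref{eqn:Sigma}). The next statement is due to Cao and He, see \cite[Remark 1.9(b)]{CH}.

\begin{corollary}\label{cor:Sigma}
Let $W\ge0$ satisfy $\Delta W=W$ and $\pd_yW\ge\frac12\coth(y)W$ on $\Sigma^2$. Then $W$ is a constant multiple of $W_0=\sqrt{2\sinh y}\,\tanh(y/2)$.
\end{corollary}

\begin{proof}
We have
\[
\frac{W_0'}{W_0}=\frac{\cosh y+2}{2\sinh y}\qquad\text{and}\qquad P=\frac{\cosh^2y+2}{4\sinh^2y}.
\]
Hence $W_0''=PW_0$ and $W_0'\ge\sqrt P\,W_0$. So $W_0$ is steep, and is a multiple of a Martin kernel. Its gradient lines are vertical.

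Let $\mu=\inf W/W_0$. By hypothesis $W/\sqrt{2\sinh y}$ is non-decreasing in $y$. By Theorem \ref{thm:uniqueness} its limit as $y\to\infty$ is $\mu$, for each $x$. Therefore
\[
0\le W-\mu W_0\le\mu\sqrt{2\sinh y}\,\big(1-\tanh(y/2)\big).
\]
The right side tends to zero as $y\to0$ and as $y\to\infty$. So for each $\eps>0$ we have $W-\mu W_0\le\eps\cosh(x/2)$ outside a compact set. Since $P\ge1/4$, the function $\cosh(x/2)$ is a supersolution, and the inequality holds everywhere. Letting $\eps\to0$ gives $W=\mu W_0$.
\end{proof}

\end{document}
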